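\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[subsection]{Remark}
\numberwithin{equation}{section}
\newcommand{\nc}{\newcommand}
\nc{\BA}{\mathbb A}\nc{\BC}{\mathbb C}\nc{\BG}{\mathbb G}
\nc{\BP}{\mathbb P}\nc{\BZ}{\mathbb Z}
\nc{\CA}{\mathcal A}\nc{\CI}{\mathcal I}\nc{\CL}{\mathcal L}\nc{\CO}{\mathcal O}
\nc{\fg}{\mathfrak g}\nc{\fm}{\mathfrak m}\nc{\fy}{\mathfrak y}
\nc{\fB}{\mathfrak B}\nc{\fE}{\mathfrak E}\nc{\fF}{\mathfrak F}
\nc{\by}{\mathbf y}\nc{\sR}{\mathsf R}\nc{\sw}{\mathsf w}\nc{\st}{\mathsf t}
\nc{\oZ}{\mathring Z}\nc{\oA}{\mathring{\mathbb A}}\nc{\bX}{\overline X}
\nc{\ca}{\check\alpha}\nc{\cb}{\check\beta}\nc{\cg}{\check\gamma}
\nc{\co}{\check\omega}\nc{\ka}{\varkappa}
\nc{\res}{\operatorname{res}}\nc{\supp}{\operatorname{supp}}
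\nc{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Coordinates on Kac-Moody monopoles]{Coordinates on Kac-Moody monopoles
and the Gaiotto-Witten superpotential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be the Kac-Moody algebra of an arbitrary generalized Cartan matrix, and
let $\oZ^\alpha$ be the space of degree $\alpha$ based maps from $\BP^1$ to its
Kashiwara flag scheme. For finite-dimensional $\fg$, Braverman, Dobrovolska and
Finkelberg computed five structures on $\oZ^\alpha$ in coordinates. We show that
three of them (factorization, the Cartan involution and the extension classes) exist
and obey the same formulas for every $\fg$. The other two (the symplectic form and the
boundary equation) exist exactly when the support of $\alpha$ is symmetrizable.
The factorization projection is always flat.

As an application we extend the theorem on the direct image of the Gaiotto-Witten
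$D$-module to all symmetrizable $\fg$, and give a necessary and sufficient
condition on the level $\ka\in\BC$ for it to hold.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Zastava spaces}
Let $C=(c_{ij})_{i,j\in I}$ be a generalized Cartan matrix, not assumed symmetrizable,
and let $\fg$ be its complex Kac-Moody algebra. We write $\alpha_i$ for the simple
coroots and $\ca_i$ for the simple roots, so that $c_{ij}=\langle\alpha_i,\ca_j\rangle$.
For $\alpha=\sum a_i\alpha_i$ with $a_i\in\BZ_{\ge0}$ put $|\alpha|=\sum a_i$ and
$\supp\alpha=\{i:a_i>0\}$. The open zastava space $\oZ^\alpha$ classifies the degree
$\alpha$ maps from $\BP^1$ to the Kashiwara flag scheme which take $\infty$ to the
base point (see Section~\ref{S:rec}).

For $\dim\fg<\infty$ this is a space of monopoles, and \cite[Theorem~1.6]{bdf}
expresses its basic structures in the coordinates of \cite{fkmm}. The proofs there use
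$G$-bundles with two opposite Borel reductions, and a normal affine partial
compactification with Cartier boundary. For general $\fg$ we cannot use these tools,
so the structures themselves have to be constructed.

\subsection{Coordinates}
A point of $\oZ^\alpha$ is a collection of polynomials $\phi_i(z)$ with values in the
completed fundamental modules. If $v_i$ denotes the highest vector, then
$$\phi_i=Q_iv_i+R_if_iv_i+(\text{lower weights}),$$
with $Q_i$ monic of degree $a_i$ and $\deg R_i<a_i$. The $Q_i$ define a projection
$\pi_\alpha:\oZ^\alpha\to\BA^\alpha$ to the space of colored divisors. Set
$$q=\prod_iQ_i,\qquad P_i=\prod_{j\ne i}Q_j^{-c_{ji}}.$$
The \emph{generic locus} is the open set where $q$ has simple roots. There we denote by
$w_{i,r}$ the roots of $Q_i$, and put
$$y_{i,r}=R_i(w_{i,r}),\qquad \fy_{i,r}=\frac{y_{i,r}}{Q_i'(w_{i,r})},\qquad
\by_{i,r}=y_{i,r}P_i(w_{i,r})^{-1/2}.$$
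We write $\sR(Q,R)=\prod_{Q(w)=0}R(w)$ for the resultant, and $\res$ for the sum of
the residues of a rational function at all points of $\BA^1$.

\subsection{Symmetrizers and extension classes}\label{SS:str}
A \emph{symmetrizer} for $\alpha$ is a tuple of numbers $d=(d_i)_{i\in\supp\alpha}$
with $c_{ij}d_j=c_{ji}d_i$ for all $i,j\in\supp\alpha$.

A based map determines, for each $i$, two rank two bundles with a flag on $\BA^1$,
both split away from the zeros of $q$ (see Section~\ref{SS:ext}). The polar parts of
the splittings are the extension classes $\fE_{i,\pm}\in\BC[z,q^{-1}]/\BC[z]$. For a
polynomial $K$ we put $\chi_{i,\pm}(K)=\res(K\fE_{i,\pm})$.

Our first result is numbered in parallel with \cite[Theorem~1.6]{bdf}.

\begin{Thm}\label{T:main}
For any generalized Cartan matrix, $\oZ^\alpha$ is a smooth irreducible variety of
dimension $2|\alpha|$, the morphism $\pi_\alpha$ is flat, and $(w_{i,r},y_{i,r})$ are
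\'etale coordinates on the generic locus. Moreover:
\begin{enumerate}
\item Let $d\in(\BC^*)^{\supp\alpha}$. A regular Poisson structure on $\oZ^\alpha$ with
$$\{w_{i,r},w_{j,s}\}=0,\qquad
\{w_{i,r},y_{j,s}\}=d_i^{-1}\delta_{ij}\delta_{rs}y_{j,s}$$
exists if and only if $d$ is a symmetrizer. In this case
$\omega_d=\sum_{i,r}d_i\,dw_{i,r}\wedge d\log\by_{i,r}$ is a symplectic form on the
whole of $\oZ^\alpha$. In all cases
$\Omega=\bigwedge_{i,r}(dw_{i,r}\wedge d\log y_{i,r})$ is a regular nowhere vanishing
form.
\item The invertible regular functions on $\oZ^\alpha$ are exactly the nonzero scalar
multiples of
$$F_d=\prod_i\sR(Q_i,R_i)^{d_i}\prod_{i<j}\sR(Q_i,Q_j)^{c_{ij}d_j}
=\mathrm{const}\cdot\prod_{i,r}\by_{i,r}^{d_i},$$
where $d\in\BZ^{\supp\alpha}$ runs through the integral symmetrizers.
\item For $\alpha=\beta+\gamma$ there is a factorization isomorphism between
$\oZ^\alpha$ and $\oZ^\beta\times\oZ^\gamma$ over the pairs of disjoint divisors.
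It preserves the coordinates $(w_{i,r},\fy_{i,r})$.
\item The map $(w_{i,r},y_{i,r})\mapsto(w_{i,r},P_i(w_{i,r})/y_{i,r})$, that is,
$\by_{i,r}\mapsto\by_{i,r}^{-1}$, extends to a regular involution $\iota$ of
$\oZ^\alpha$.
\item The functions $\chi_{i,\pm}(K)$ are regular on $\oZ^\alpha$ and are interchanged
by $\iota$. In coordinates,
$$\chi_{i,+}(K)=\sum_r\frac{P_i(w_{i,r})K(w_{i,r})}{y_{i,r}Q_i'(w_{i,r})},\qquad
\chi_{i,-}(K)=\sum_r\frac{y_{i,r}K(w_{i,r})}{Q_i'(w_{i,r})}.$$
\end{enumerate}
\end{Thm}

In finite type $F_d$ is the equation of the boundary. In general $\oZ^\alpha$ is not
affine (Remark~\ref{R:aff}), so it is not the nonvanishing locus of a function on an
affine scheme. This is why (2) is stated in terms of invertible functions.

\subsection{The Gaiotto-Witten superpotential}\label{SS:gw}
Now let $C$ be symmetrizable. Fix positive integers $d_i$ with
$\alpha_i\cdot\alpha_j:=c_{ij}d_j=c_{ji}d_i$, and write $F=F_d$ and
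$\alpha_i\cdot\lambda=d_i\langle\lambda,\ca_i\rangle$. Let $\rho$ be a coweight with all
$\langle\rho,\ca_i\rangle=1$. Let $\Lambda=(\lambda_1,\dots,\lambda_N)$, $N\ge0$, be
dominant integral coweights, and let $\oA^\Lambda$ be the space of distinct points
$z_1,\dots,z_N\in\BA^1$. Put $K_i=\prod_n(z-z_n)^{\langle\lambda_n,\ca_i\rangle}$.
Let $M^\ka$ be the rank one connection on $\oZ^\alpha\times\oA^\Lambda$ generated by
$$F^\ka\exp\Big(\sum_i\chi_{i,-}(K_i)\Big),$$
and let $\pi$ be the projection to $\BA^\alpha\times\oA^\Lambda$. On the open stratum,
where all the $w_{i,r}$ and $z_n$ are distinct, we have the master function
$$\Phi=\prod_i\sR(Q_i,Q_i')^{d_i}\,\sR(Q_i,K_i)^{-d_i}
\prod_{i<j}\sR(Q_i,Q_j)^{\alpha_i\cdot\alpha_j}.$$
Let $\CI^\ka$ be the minimal extension of the connection generated by
$\Phi^\ka\prod_i\sR(Q_i,Q_i')^{1/2}$.

The square root is the sign local system, as in \cite{g2}. Our sign of $\log F$ is the
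one for which the fiber integral gives $\Phi^\ka$; it is opposite to the sign printed
next to $\chi_-$ in the arXiv version of \cite{bdf}. We omit the terms of the
superpotential pulled back from the base, since the projection formula restores them.
A nonzero scalar in front of $\chi_{i,-}$ is absorbed by rescaling the $y_{i,r}$.

For a dominant $\lambda$ put $\alpha_0\cdot\alpha_i=-\alpha_i\cdot\lambda$ and
$\alpha_0\cdot\alpha_0=0$. Let $\fB_\ka(\lambda)$ be the Nichols algebra on generators
$\theta_i$, $i\in I\sqcup\{0\}$, with the braiding
$$\theta_i\otimes\theta_j\mapsto
e^{\pi\sqrt{-1}\,\ka\,\alpha_i\cdot\alpha_j}\,\theta_j\otimes\theta_i.$$
It is the quotient of the free algebra by the kernel of the quantum symmetrizer.
Let $r_\ka(\beta)$ (resp.\ $r_\ka(\beta,\lambda)$) be the dimension of its component of
multidegree $\beta$ in the $\theta_i$, $i\in I$, and of degree $0$ (resp.\ $1$) in
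$\theta_0$. These are ranks of matrices of Laurent polynomials in
$e^{\pi\sqrt{-1}\ka}$ with integer coefficients. So they are maximal, as functions of
$\ka$, when this number is transcendental.

\begin{Thm}\label{T:gw}
For any symmetrizable $\fg$ and any $\ka\in\BC$ the following are equivalent.
\begin{enumerate}
\item[(a)] The canonical map $\pi_!M^\ka\to\pi_*M^\ka$ is an isomorphism, and both
sides are isomorphic to $\CI^\ka$.
\item[(b)] The ranks $r_\ka(\beta)$ and $r_\ka(\beta,\lambda_n)$ are maximal for all
$\beta\le\alpha$ and all $n$, and
\begin{equation}\label{E:c1}
\ka kd_i\notin\BZ\quad\text{for all } i\in I,\ 1\le k\le a_i.
\end{equation}
\end{enumerate}
They hold whenever \eqref{E:c1} holds and
\begin{equation}\label{E:c2}
\ka\,m(\beta,\lambda)\notin\BZ,\qquad
m(\beta,\lambda):=\beta\cdot(\lambda+\rho)-\tfrac12\beta\cdot\beta,
\end{equation}
for all $\lambda\in\{0,\lambda_1,\dots,\lambda_N\}$ and $0<\beta\le\alpha$ with
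$\lambda-\beta$ dominant. In particular they hold for every $\ka\notin\mathbb Q$.
For $\dim\fg<\infty$ and $N=0$ they are equivalent to \eqref{E:c1}.
\end{Thm}

\subsection{Relation with earlier work}
Based maps to Kac-Moody flag schemes were studied in \cite{fgk,bfg}. Smoothness,
connectedness and the existence of factorization go back to these papers, and
finiteness of type is due to Joseph \cite[Appendix]{bfg}. We reprove these facts so
as not to depend on conventions in the nonsymmetrizable case. The flatness of
$\pi_\alpha$ is \cite[Conjecture~2.27]{bfg}, proved there in finite and affine types.
For the boundary equation, the Poisson structure and the comparison with Coulomb
branches in various affine types see \cite{bf,fr,bfn}. The construction of \cite{fkmm}
rests on an invariant form, so the existence half of (1) is to be expected. The main
points of Theorem~\ref{T:main} are the regularity of $\iota$, on which (1), (2) and
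(5) are built, and the complete treatment of nonsymmetrizable matrices.

For $\dim\fg<\infty$ and irrational $\ka$, statement (a) is \cite[Theorem~1.9]{bdf},
deduced there from \cite{g1}. Rational levels in finite type are studied in
\cite{l,g2}, with small denominators excluded. Our proof does not use these results.

Our tool is the Euclidean algorithm for the pair $(Q_i,R_i)$. In finite type its first
step is a case of the multiplication of scattering matrices of \cite[\S2]{bfn}, and
the resulting open embedding appears in \cite{kpw}. The determinant identity in
Lemma~\ref{L:gauss} is that of \cite[Theorem~1.17]{fz}. The stratification in
Proposition~\ref{P:flat} is the one behind the crystal operators of \cite{bfg}.
The torus argument in Proposition~\ref{P:stalk} follows \cite{g1}.
Proposition~\ref{P:costalk} is modeled on the theorem of Kostant and
Garland-Lepowsky \cite{gl}, and its recursion is a geometric counterpart of the
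functional equation of Kubota series, cf.\ \cite{sw}.

\section{Recollections about flag schemes and zastava}\label{S:rec}

\subsection{Notations}
We take $\fg=\fg(C)$ as in \cite{kac}, with Chevalley generators $e_i,f_i$ and Weyl
group $W$. Let $V_i$ be the irreducible module with fundamental highest weight $\co_i$.
Let $\widehat V_i$ be the product of its weight spaces, viewed as an affine scheme, and
let $\Delta_i$ be the coefficient of $v_i$. Put $v=(v_i)\in\prod_i\widehat V_i$.
The following groups act on this product.
\begin{itemize}
\item The torus $T=\BG_m^I$, by rescaling the factors.
\item The pro-unipotent group $U$ of the completion of $\mathfrak n_-$.
\item The groups $SL_2^i$. We put $x_i(t)=\exp(te_i)$ and denote by $U_+$ the group
generated by all $x_i(t)$, $t\in\BC$.
\item One-parameter groups $\tau_i$, where $\tau_i(t)$ acts by $t^{n_i}$ on the weight
$\co_j-\sum_ln_l\ca_l$ of $\widehat V_j$.
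\end{itemize}
We have $U=U^i\rtimes\exp(\BC f_i)$, and $SL_2^i$ normalizes $U^i$. The span of
$v_i,f_iv_i$ is a standard $SL_2^i$-summand of $V_i$, and $\BC v_j$ is a trivial
summand of $V_j$ for $j\neq i$.

Let $\bX$ be the closure of $UTv$, and let $X\subset\bX$ be the open set where no
component vanishes. Then $X/T$ is the flag scheme of \cite{kas} in its Pl\"ucker
realization.

\begin{Lem}\label{L:flag}
(a) The map $(u,t)\mapsto utv$ identifies $U\times T$ with
$\bX\cap\{\prod\Delta_i\ne0\}$. The coordinates of $\log u$ and of $uv-v$ are
weight-homogeneous polynomials in each other. The schemes $\bX$ and $X$ are stable under
all the groups above.

(b) The functionals $x\mapsto(\text{coefficient of } f_iv_i\text{ in } bx)$, $b\in U_+$,
span the annihilator of $v_i$ in the restricted dual of $V_i$.

(c) Every $\BC$-point of $X$ lies in $U\dot\sw Tv$ for some $\sw\in W$.
\end{Lem}

\begin{proof}
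(a) The annihilator of $v$ in $\mathfrak n_-$ is graded and contains no $f_i$.
A nonzero element of minimal height in it would commute with all $e_j$, contrary to
\cite[Lemma~1.5]{kac}. So $x\mapsto xv$ is injective. If $\log u=\sum x_n$ is the
decomposition by height, the height $n$ part of $uv$ is $x_nv$ plus a polynomial in
$x_1,\dots,x_{n-1}$. We can therefore solve for the $x_n$ polynomially, and
$U\times T\to\{\prod\Delta_i\ne0\}$ is a closed embedding. Next,
$SL_2^iUTv=U^iSL_2^iTv$, and the big cell of $SL_2^i$ sends $Tv$ into $UTv$. Hence
$SL_2^i$ preserves $\bX$. The other groups preserve $UTv$.

(b) If all these functionals kill $x\in\widehat V_i$, then
$\Delta_i(e_{j_1}\cdots e_{j_m}x)=0$ for all $m\ge1$. By irreducibility $x\in\BC v_i$.

(c) Let $x\in X$. By irreducibility, each
$\Delta_i(x_{j_1}(t_1)\cdots x_{j_m}(t_m)x)$ is a nonzero polynomial in $t$ for a
suitable sequence $j_1,\dots,j_m$. Concatenating the sequences we get $x\in U_+UTv$.
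It remains to see that $\bigcup_\sw U\dot\sw Tv$ is stable under $SL_2^i$. The set
$\dot\sw Tv$ is stable under one of the two standard Borel subgroups $B'$ of $SL_2^i$,
and $SL_2^i=\exp(\BC f_i)\{1,\dot s_i\}B'$. Now use $SL_2^iU=U^iSL_2^i$.
\end{proof}

\subsection{Quasi-maps}
For a $\BC$-algebra $S$, let $Z^\alpha(S)$ be the set of $\phi\in\bX(S[z])$ such that
all coordinates of $\phi_i-z^{a_i}v_i$ have degree $<a_i$. This defines an affine scheme,
a priori of infinite type. The based maps are the $\phi$ with values in $X$. They form
an open subscheme $\oZ^\alpha$, because $\phi$ can leave $X$ only on the divisor $q=0$,
which is finite over $Z^\alpha$. Note that $Z^0=\oZ^0$ is a point.

\begin{Lem}\label{L:norm}
Let $Q_i\in S[z]$ be monic of degree $a_i$, let $p\in S[z]$ be a non-zero-divisor
invertible modulo $q$, and let $O=S[z,p^{-1}]$. Let $\psi\in\bX(O)$ satisfy
$\Delta_i(\psi)=Q_i$ for all $i$. Then there is a unique $n\in U(O)$ such that
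$[\psi]:=n\psi$ lies in $Z^\alpha(S)$. We have $[\psi]\in\oZ^\alpha(S)$ if and only if
$\psi\in X(O)$. Moreover $R_i([\psi])\equiv R_i(\psi)\bmod Q_i$, and $n\in U^i(O)$ if
$R_i(\psi)$ is already a polynomial of degree $<a_i$.
\end{Lem}

\begin{proof}
We have $O[q^{-1}]=O\oplus\fm$, where $\fm$ is the nonunital ring of fractions $r/q^k$
with $r\in S[z]$, $\deg r<k\deg q$. By induction on height, every element of
$U(O[q^{-1}])$ is uniquely a product $n^{-1}u$ with $n\in U(O)$ and $u\in U(\fm)$.
So $n\psi=uQv$ by Lemma~\ref{L:flag}(a), and by the same lemma $u\in U(\fm)$ is
equivalent to the degree condition. The point $n\psi=uQv$ is regular where $p\neq0$ and
where $q\ne0$, hence on $\BA^1_S$. It lies in $X$ where $q\neq 0$. Finally,
$\exp(rf_i)$ adds $rQ_i$ to $R_i$, while $U^i$ does not change $R_i$.
\end{proof}

\section{Factorization (Proof of Theorem~\ref{T:main}(3))}\label{S:fact}

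Let $Q_i=Q_i^{(1)}Q_i^{(2)}$, where the tuples $Q^{(1)},Q^{(2)}$ have degrees
$\beta,\gamma$ and their products $q^{(1)},q^{(2)}$ are coprime. Using the action of
$T$, put $\phi^{(1)}=[\phi/Q^{(2)}]$ and $\phi^{(2)}=[\phi/Q^{(1)}]$.

\begin{Prop}
The map $\phi\mapsto(\phi^{(1)},\phi^{(2)})$ identifies $\oZ^\alpha$ with
$\oZ^\beta\times\oZ^\gamma$ over the pairs of disjoint divisors. We have
$R_i/Q_i=R_i^{(1)}/Q_i^{(1)}+R_i^{(2)}/Q_i^{(2)}$, so the residues $\fy_{i,r}$ are
preserved.
\end{Prop}

\begin{proof}
Put $O_1=S[z,1/q^{(2)}]$ and $O_2=S[z,1/q^{(1)}]$. Their sum is $S[z,q^{-1}]$ and their
intersection is $S[z]$. Given $\phi^{(m)}=u_mQ^{(m)}v$, induction on height produces
$n_m\in U(O_m)$ with $n_1u_1=n_2u_2$, uniquely up to a common left factor from
$U(S[z])$. Then $n_1u_1Qv=n_2u_2Qv$ is an $X$-valued map on
$\Spec O_1\cup\Spec O_2=\BA^1_S$. Its normal form is the unique preimage of
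$(\phi^{(1)},\phi^{(2)})$. By Lemma~\ref{L:norm} the two sides of the formula have the
same polar parts, and both vanish at $\infty$.
\end{proof}

\section{The Euclidean algorithm (smoothness and flatness)}

\subsection{Two moves}
\emph{Move I} is the automorphism $\phi\mapsto x_i(t)\phi$ of $Z^\alpha$, $t\in\BC$.
It replaces $(Q_i,R_i)$ by $(Q_i+tR_i,R_i)$ and keeps $Q_j$ for $j\ne i$.

\emph{Move II} is the automorphism $\phi\mapsto[\tau_i(p)\phi]$ of the open set where
a given nonzero polynomial $p$ is coprime to $q$. Its inverse is given by $p^{-1}$.
It replaces $R_i$ by $pR_i\bmod Q_i$ and keeps all $Q_j$ and the other $R_j$.

Both moves preserve $\oZ^\alpha$. For $1\le k\le a_i$, let $Z^\alpha_{i,k}$ be the locus
where $R_i$ has degree exactly $a_i-k$. Note that $Z^\alpha_{i,1}$ is open. We view
$\BA^k$ as the space of polynomials $L=z^k+l_1z^{k-1}+\dots+l_k$.

\begin{Lem}\label{L:euc}
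The formula
$$(c,L,\tilde\phi)\mapsto[h\tilde\phi],\qquad
h=\begin{pmatrix}L&-c^{-1}\\ c&0\end{pmatrix}\in SL_2^i,$$
defines an isomorphism $\BG_m\times\BA^k\times Z^{\alpha-k\alpha_i}\to Z^\alpha_{i,k}$
which matches the open parts $\oZ$. We have $Q_i=L\tilde Q_i-c^{-1}\tilde R_i$ and
$R_i=c\tilde Q_i$.
\end{Lem}

\begin{proof}
Given $\phi$, let $c$ be the leading coefficient of $R_i$, and let $L$ be the quotient
in the division of $Q_i$ by $R_i/c$. Put $\tilde\phi=[h^{-1}\phi]$. In both directions
the normalizing element of Lemma~\ref{L:norm} lies in $U^i$, and $h$ normalizes $U^i$.
So the two constructions are mutually inverse.
\end{proof}

\begin{Lem}\label{L:move}
Let $\xi$ be a point of the scheme $Z^\alpha$ at which $\phi_i\ne Q_iv_i$. This holds
for every $\xi\in\oZ^\alpha$ and $i\in\supp\alpha$. Then $R_i(b\xi)\ne0$ for some
$b\in U_+$. If $R_i(\xi)\ne0$, then Move II with a general $p\in\BC[z]$ of degree
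$\le a_i$ is defined at $\xi$ and takes it into $Z^\alpha_{i,1}$.
\end{Lem}

\begin{proof}
On $\oZ^\alpha$ the polynomial $\phi_i$ has no zeros, while $Q_i$ has one if $a_i>0$.
The existence of $b$ follows from Lemma~\ref{L:flag}(b). The coefficient of
$z^{a_i-1}$ in $pR_i\bmod Q_i$ is $\res(pR_i/Q_i)$, a nonzero linear function of $p$.
Coprimality to $q$ is also a nonempty open condition on $p$.
\end{proof}

\begin{Prop}
The scheme $\oZ^\alpha$ is smooth and irreducible of dimension $2|\alpha|$.
\end{Prop}

\begin{proof}
Fix $i\in\supp\alpha$. By induction and Lemma~\ref{L:euc}, the open set
$\oZ^\alpha_{i,1}$ has these properties. By Lemma~\ref{L:move} every point can be moved
into it, which gives smoothness. A move keeps a closed point in its connected component.
For Move I this is clear. For Move II use the polynomials $1-t+tp$, which are coprime to
$q$ for $t=0,1$, hence for all but finitely many $t$.
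\end{proof}

\subsection{Coordinates on zastava}\label{SS:coord}
The points of $\oZ^{k\alpha_i}$ with $\phi_i=Q_iv_i+R_if_iv_i$ form a closed subscheme.
It is the space of coprime pairs $(Q_i,R_i)$, since any such pair is the first column
of a matrix in $SL_2^i$. It has dimension $2k$, so it is all of $\oZ^{k\alpha_i}$.
In particular $\oZ^{\alpha_i}=\BA^1\times\BG_m$. By factorization, $(w,y)$ identifies
the generic locus of $\oZ^\alpha$, with the roots ordered, with the product of a
configuration space and $\BG_m^{|\alpha|}$. So this locus is dense, and its points are
determined by the $Q_i,R_i$.

We denote by $\fF^\alpha\subset\oZ^\alpha$ the central fiber, where all $Q_i=z^{a_i}$.

\begin{Prop}
The scheme $\oZ^\alpha$ is of finite type.
\end{Prop}

\begin{proof}
We use induction on $\alpha\neq0$. By factorization, the preimage of the complement of
the main diagonal in $\BA^\alpha$ is of finite type. So is each open set $\{R_i\ne0\}$:
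the conditions on $p$ in Lemma~\ref{L:move} involve only $q,Q_i,R_i$, so finitely many
$p$ suffice. By Lemma~\ref{L:flag}(b) and translation in $z$, it remains to prove the
following. \emph{For $\phi\in\fF^\alpha(\BC)$, some $\phi_i$ has a nonzero component
of weight $\co_i-\cg$, where $\cg$ is one of the finitely many positive real roots
whose coroot satisfies $\gamma\le\alpha$.}

Write $z^{-a_i}\phi_i=v_i+\sum x_{i,\check\nu,k}z^{-k}$, where $1\le k\le a_i$ and
$x_{i,\check\nu,k}$ has weight $\co_i-\check\nu$, $\check\nu>0$. Choose a linear form
$\eta$ whose values on the simple roots are positive and linearly independent over
$\mathbb Q$. Among the vectors $\check\nu/k$ of the nonzero terms there is a unique one,
$\cb$, minimizing $\eta$. Put $\psi_i=v_i+\sum_kx_{i,k\cb,k}z^{-k}$. This is the initial
part of $z^{-a_i}\phi_i$ for the grading $\eta(\check\nu-k\cb)$. The ideal of $\bX$ is
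weight-homogeneous, so $\psi$ lies in $\bX$. By Lemma~\ref{L:flag}(a), $\psi=uv$ with
$0\ne\log u\in\prod_{k\ge1}z^{-k}\fg_{-k\cb}$.

Let $k_i\le a_i$ be the degree of $\psi_i$ in $z^{-1}$. The point
$\lim_{z\to0}(z^{k_i}\psi_i)$ of $X$ consists of weight vectors. By
Lemma~\ref{L:flag}(c) there is $\sw$ with $\co_i-k_i\cb=\sw\co_i$ for all $i$. Taking $i$ with
$k_i>0$ we get $\sw^{-1}\cb<0$. Since $W$ preserves the positive imaginary roots
\cite[Proposition~5.2]{kac}, the only positive root proportional to $\cb$ is a real
root $\cg=e\cb$. Thus $u=\exp(z^{-e}f)$ with $0\ne f\in\fg_{-\cg}$ and $e\geq1$. Then
$k_i=e\langle\gamma,\co_i\rangle$, so $\gamma\le\alpha$; and $fv\ne0$.
\end{proof}

\begin{Prop}\label{P:flat}
For $\alpha\neq0$, on each irreducible component of $\fF^\alpha$ some $R_i$ is not
identically zero. The morphism $\pi_\alpha$ is flat.
\end{Prop}

\begin{proof}
Suppose all $R_j$ vanish on a component $Y$. Then $x_j(\BC)Y$ is an irreducible subset
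of $\fF^\alpha$ containing $Y$, so it equals $Y$. Thus $Y$ is $U_+$-stable, contrary to
Lemma~\ref{L:move}.

For flatness it suffices to prove $\dim Y\le|\alpha|$, by smoothness and factorization.
For some $i$ and $k\ge1$ we have $(Q_i,R_i)=z^{a_i-k}(z^k,r)$ with $r(0)\ne0$ on a dense
open part of $Y$. Let $h_r\in SL_2^i(\BC[z])$ be the matrix with first column $(z^k,r)$
and second column of degree $<k$. The morphism $\phi\mapsto(r,[h_r^{-1}\phi])$ to
$\BA^k\times\fF^{\alpha-k\alpha_i}$ is injective, because $\phi=[h_r[h_r^{-1}\phi]]$ as in
Lemma~\ref{L:euc}. We conclude by induction.
\end{proof}

\section{Cartan involution and Ext classes (Proof of Theorem~\ref{T:main}(4),(5))}

\subsection{Scattering matrices}
A \emph{word} over a ring $O$ is a finite formal product $g$ of elements of the groups
$SL_2^j(O)$. Let $M_i(g)$ be the $2\times2$ block, on $v_i,f_iv_i$, of its action on
$V_i$. For $h\in SL_2^i(O)$ we have $M_i(hg)=hM_i(g)$, and for $j\ne i$ the first rows
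of $M_j(hg)$ and $M_j(g)$ agree.

Put $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)^\dagger=
\left(\begin{smallmatrix}a&-c\\-b&d\end{smallmatrix}\right)$. Let $g^\dagger$ be the word
obtained by reversing $g$ and applying $\dagger$ to each letter. It is adjoint to $g$
for the contravariant form with $(e_jx,x')=-(x,f_jx')$. Hence
$M_i(g^\dagger)=M_i(g)^\dagger$.

A \emph{scattering matrix} of $\phi\in\oZ^\alpha(S)$ is a word $g$ over
$O=S[z,p^{-1}]$ with $\phi\in U(O)gv$. Here the \emph{denominator} $p\in\BC[z]$ is nonzero
and invertible modulo $q$.

\begin{Lem}\label{L:gauss}
If $g$ is a word and $gv=utv$ with $u\in U$, $t\in T$, then
$$\det M_i(g)=\prod_{j\ne i}t_j^{-c_{ji}},\qquad
gf_iv_i-\frac{M_i(g)_{12}}{t_i}\,gv_i=\frac{\det M_i(g)}{t_i}\,uf_iv_i.$$
\end{Lem}

\begin{proof}
These are identities of rational functions on a product of copies of $SL_2$, so we may
take the letters generic. Use the Gauss decomposition in each $SL_2^j$ and the
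relations $[e_j,f_l]=0$, $j\ne l$. They give $g=u\cdot\prod_j\alpha_j(t_j)\cdot b$ with
$b\in U_+$. Now $bv_i=v_i$ and $bf_iv_i\in f_iv_i+\BC v_i$. The middle factor multiplies
$v_i$ by $t_i$, and $f_iv_i$ by $t_i^{-1}\prod_{j\ne i}t_j^{-c_{ji}}$. Both formulas
follow.
\end{proof}

\begin{Lem}\label{L:scat}
Let $\xi\in\oZ^\alpha(\BC)$ and let $\Sigma\subset\BC$ be finite. Over some affine
neighborhood of $\xi$, the universal based map has a scattering matrix whose
denominator has no zero in $\Sigma$.
\end{Lem}

\begin{proof}
For $\alpha=0$ take $g=1$. By Lemmas~\ref{L:euc} and \ref{L:move} it suffices to
transport the assertion, for all $\Sigma$ at once, through two kinds of steps.

First let $\phi=[h\tilde\phi]$, where $h=x_i(t)$ or $h$ is as in Lemma~\ref{L:euc}.
Enlarge $\Sigma$ by the zeros of $q$ at $\xi$, and take a scattering matrix $\tilde g$
of $\tilde\phi$. Multiplying it on the left by some $\exp(rf_i)$, we arrange
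$\tilde\phi\in U^i(O)\tilde gv$. Since $h$ normalizes $U^i$, the word $h\tilde g$ is a
scattering matrix of $\phi$ near $\xi$.

Next let $R_i(\xi)\neq0$. Choose $p$ in Lemma~\ref{L:move} without zeros in $\Sigma$,
and let $\tilde g$ be a scattering matrix of $[\tau_i(p)\phi]$. Conjugation by
$\tau_i(p)$ preserves $U$ and each $SL_2^j$, and $\tau_i(p)v=v$. So
$\tau_i(p)^{-1}\tilde g\tau_i(p)$ is a scattering matrix of $\phi$, with the
denominator multiplied by $p$.
\end{proof}

Write $\phi=uQv$ away from $q=0$, and put $s_i=(P_i/Q_i)\,uf_iv_i$.

\begin{Prop}\label{P:star}
There is a unique polynomial $R_i^*$ of degree $<a_i$, with coefficients regular on
$\oZ^\alpha$, such that $s_i-(R_i^*/Q_i)\phi_i$ is regular on $\oZ^\alpha\times\BA^1$.
This vector is everywhere linearly independent of $\phi_i$. For any scattering matrix $g$,
$$R_i^*\equiv-M_i(g)_{12},\qquad R_iR_i^*\equiv P_i\pmod{Q_i}.$$
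There is an involution $\iota$ of $\oZ^\alpha$ with $\iota^*Q_i=Q_i$ and
$\iota^*R_i=R_i^*$.
\end{Prop}

\begin{proof}
Uniqueness holds over any base because $\phi_i$ vanishes nowhere. So we may work locally
and write $\phi=ngv$ by Lemma~\ref{L:scat}. Lemma~\ref{L:gauss} gives
$$s_i+\frac{M_i(g)_{12}}{Q_i}\,\phi_i=ngf_iv_i.$$
The right side is regular, and independent of $\phi_i=ngv_i$, near $q=0$. Away from
$q=0$ the same holds for $s_i$. This gives $R_i^*$ and the first congruence. The second
follows from $\det M_i(g)=P_i$ and $M_i(g)_{21}\equiv R_i$.

Locally define $\iota(\phi)=[g^\dagger v]$. Since $M_i(g^\dagger)=M_i(g)^\dagger$, this
is a point of $\oZ^\alpha$ with polynomials $(Q_i,R_i^*)$. On the generic locus it is
therefore given by $y_{i,r}\mapsto P_i(w_{i,r})/y_{i,r}$, whatever $g$ is. The scheme
$\oZ^\alpha$ is reduced and separated, and the generic locus is dense. So the local
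morphisms glue, and $\iota^2=1$.
\end{proof}

This proves Theorem~\ref{T:main}(4).

\subsection{The Ext classes}\label{SS:ext}
By Proposition~\ref{P:star}, the span of $uv_i,uf_iv_i$ extends to a rank two subbundle
of $\widehat V_i\otimes\CO_{\BA^1}$. It is an extension of $\CO$ by $\CO\phi_i$, split by
$s_i$ away from $q=0$. We define $\fE_{i,+}$ as the polar part of this splitting.
Dually, the quotient $\CO v_i\oplus\CO f_iv_i$ of $\widehat V_i\otimes\CO$ is an extension
of $\CO v_i$ by $\CO f_iv_i$, split by $\phi_i/Q_i$ away from $q=0$. We define
$\fE_{i,-}$ as the polar part of that splitting. In finite type these are the
\v Cech representatives of the classes of \cite{bdf}; see the proof of
\cite[Theorem~6.4]{bdf}. We obtain
$$\fE_{i,+}=R_i^*/Q_i,\qquad\fE_{i,-}=R_i/Q_i,$$
and Theorem~\ref{T:main}(5) follows from Proposition~\ref{P:star}.

The next lemma reduces all later computations to rank one.

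\begin{Lem}\label{L:tr}
Let $\tilde\phi$ be a based map and let $h\in SL_2^i(\BC[z])$. Assume that
$\Delta_i(h\tilde\phi)$ is monic, and put $\phi=[h\tilde\phi]$. Then $Q_j=\tilde Q_j$ and
$R_j^*=\tilde R_j^*$ for $j\ne i$, and
$$\frac{R_i^*}{Q_i}\equiv\frac{\tilde R_i^*}{\tilde Q_i}
-\frac{h_{12}P_i}{Q_i\tilde Q_i}\pmod{\BC[z]}.$$
If both maps are generic, the numbers $\st_{j,s}=y_{j,s}Q_i(w_{j,s})^{c_{ij}}$,
$j\ne i$, are the same for $\phi$ and $\tilde\phi$.
\end{Lem}

\begin{proof}
As in the proof of Lemma~\ref{L:scat}, choose scattering matrices $\tilde g$ and
$g=h\tilde g$, with denominator coprime to $q\tilde q$. For $j\neq i$ the first row of
$M_j$ does not change, which gives the first claim. For $M=M_i(g)=h\tilde M$ we have
$M_{12}\tilde M_{11}-M_{11}\tilde M_{12}=h_{12}\det\tilde M=h_{12}P_i$, which gives the
congruence. The last claim follows from $y_{j,s}=P_j(w_{j,s})/R_j^*(w_{j,s})$.
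\end{proof}

\section{The symplectic form and the boundary equation
(Proof of Theorem~\ref{T:main}(1),(2))}

\begin{Prop}\label{P:inv}
Let $d$ be a symmetrizer, integral when $F_d$ is concerned. Move I preserves
$F_d,\omega_d,\Omega$. Move II with $p\in\BC[z]$ preserves $\omega_d,\Omega$ and multiplies $F_d$ by
$\sR(Q_i,p)^{d_i}$. In the notation of Lemma~\ref{L:euc},
\begin{equation}\label{E:F}
F_d=\pm c^{kd_i}\tilde F_d,
\end{equation}
and for $k=1$
$$\omega_d=d_i\,d\log c\wedge dl_1+\tilde\omega_d,\qquad
\Omega=d\log c\wedge dl_1\wedge\tilde\Omega.$$
The assertions about $\Omega$ need no symmetrizer.
\end{Prop}

\begin{proof}
Move II is $y_{i,r}\mapsto p(w_{i,r})y_{i,r}$, so its case is clear. In the other cases
it suffices to consider points where both based maps are generic. In
Lemma~\ref{L:euc} such points exist: take $\tilde\phi$ generic and $l_k$ general.

Put $\vartheta(Q,R)=\sum_{Q(w)=0}dw\wedge d\log R(w)$. We use the identity
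\begin{equation}\label{E:ww}
dw\wedge d\log(w-w')=dw'\wedge d\log(w-w').
\end{equation}
Together with $c_{ij}d_j=c_{ji}d_i$ it gives
$$F_d=\pm\sR(Q_i,R_i)^{d_i}F^\flat,\qquad
\omega_d=d_i\vartheta(Q_i,R_i)+\omega^\flat,\qquad
\Omega=\frac{\vartheta(Q_i,R_i)^{a_i}}{a_i!}\wedge\Omega^\flat.$$
Here $F^\flat,\omega^\flat,\Omega^\flat$ are the corresponding expressions for
$\alpha-a_i\alpha_i$, evaluated at $(w_{j,s},\st_{j,s})_{j\ne i}$. The formula for
$\Omega$ holds for any $C$. By Lemma~\ref{L:tr} the three $\flat$-expressions do not
change.

Write $R_i=cG$ with $G$ monic of degree $a_i-k$, and let $\sigma=\sum_rw_{i,r}$.
Then $\sR(Q_i,R_i)=\pm c^{a_i}\sR(G,Q_i)$, and \eqref{E:ww} gives
$$\vartheta(Q_i,R_i)=d\sigma\wedge d\log c+\vartheta(G,Q_i).$$
For Move I we may assume $k=1$. It keeps $c$, $G$ and $Q_i\bmod G$, and replaces
$\sigma$ by $\sigma-tc$. So it preserves $\sR(Q_i,R_i)$ and $\vartheta(Q_i,R_i)$.

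In Lemma~\ref{L:euc} we have $G=\tilde Q_i$ and $Q_i\equiv-c^{-1}\tilde R_i\bmod G$.
Hence $\sR(Q_i,R_i)=\pm c^k\sR(\tilde Q_i,\tilde R_i)$. For $k=1$ we also have
$\sigma=\tilde\sigma-l_1$, whence
$\vartheta(Q_i,R_i)=d\log c\wedge dl_1+\vartheta(\tilde Q_i,\tilde R_i)$.
\end{proof}

\subsection{Existence}
By Lemma~\ref{L:move}, Proposition~\ref{P:inv} and induction on $|\alpha|$, the function
$F_d$ is invertible on $\oZ^\alpha$, and $\Omega$ is regular and nowhere zero. Likewise
$\omega_d$ is symplectic if all $d_i\neq0$. In fact every point has a Zariski
neighborhood, open in $(\BG_m\times\BA^1)^{|\alpha|}$, on which $\omega_d$ is a sum of
terms $d_i\,d\log c\wedge dl$. The Poisson brackets of $\omega_d$ are those in (1),
together with $\{\by_{i,r},\by_{j,s}\}=0$.

\subsection{Necessity}
Let two roots $w=w_{i,r}$ and $w'=w_{j,s}$ collide, the others staying distinct. Write
$y=y_{i,r}$ and $y'=y_{j,s}$. Factorization splits off $\oZ^{\alpha_i+\alpha_j}$ and
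changes the $y$-coordinates only by invertible functions of the roots. So we get
\'etale charts of $\oZ^\alpha$, each the product of $\BG_m^{|\alpha|}$ and of an open set of
the space of roots which meets $w=w'$. In these charts $y,y'$ are replaced by the
following torus coordinates.
\begin{itemize}
\item For $i\ne j$, Lemmas~\ref{L:euc} and \ref{L:tr} give a chart with
$\big(y,\ y'(w'-w)^{c_{ij}}\big)$.
\item Symmetrically, there is a chart with $\big(y(w-w')^{c_{ji}},\ y'\big)$.
\end{itemize}
For $i=j$, Section~\ref{SS:coord} shows that $w=w'$ occurs and that $yy'$ is invertible
there.

Let $f$ be an invertible function on $\oZ^\alpha$. On the generic locus it is a
constant times a Laurent monomial in the $y_{i,r}$ and in the differences of roots. By
symmetry the exponents depend only on the colors; call them $d_i$ and $m_{ij}$.
The case $i=j$ gives $m_{ii}=0$. The two charts give $m_{ij}=c_{ij}d_j$ and
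$m_{ij}=c_{ji}d_i$. This proves (2).

Now consider a Poisson structure as in (1), and let $i\neq j$. On the generic locus
$\{\log y,\log y'\}$ is a Laurent polynomial in the $y$-coordinates. Let $B$ be its
constant term, a function of the roots. Take the constant term of the bracket of the
logarithms of the two displayed coordinates in each chart. We find that both
$$B+\frac{c_{ij}}{d_i(w'-w)}\qquad\text{and}\qquad B+\frac{c_{ji}}{d_j(w'-w)}$$
are regular along $w=w'$. Hence $c_{ij}d_j=c_{ji}d_i$. Theorem~\ref{T:main} is proved.
\qed

\begin{Rem}\label{R:aff}
Let $c_{12}=c_{21}=-2$, $d_1=d_2=1$ and $\alpha=\alpha_1+\alpha_2$. Then $\oZ^\alpha$
maps to the normal singular hypersurface $y_1y_2=F(w_1-w_2)^2$ in $\BA^4\times\BG_m$.
By Lemma~\ref{L:euc} the map is an isomorphism away from $y_1=y_2=0$. This locus has
codimension at least two on both sides, by Proposition~\ref{P:flat}. So the
hypersurface is the affinization of the smooth variety $\oZ^\alpha$, and $\oZ^\alpha$ is
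not affine.
\end{Rem}

\section{Whittaker $D$-modules (Proof of Theorem~\ref{T:gw})}

\subsection{Conventions}
We use the six functors on holonomic complexes, normalized as for perverse sheaves.
A connection on a smooth $n$-fold has stalks in degree $-n$ and costalks in degree $n$.
The groups $H^\bullet_c(Y,\CL)$ are indexed topologically, so they lie in degrees
$\le2\dim Y$. We use three standard facts.
\begin{enumerate}
\item[(V1)] $H_c^\bullet(\BA^1,e^{at})=0$ for $a\ne0$.
\item[(V2)] Let $\BG_m$ act on $Y$, and let a complex $\CL$ satisfy
$\mathrm{act}^*\CL\simeq t^a\boxtimes\CL$ with $a\notin\BZ$. Then
$H_c^\bullet(Y,\CL)=0$, and the $*$- and $!$-restrictions of $\CL$ to the fixed locus
vanish.
\item[(V3)] $H_c^\bullet(\BG_m,t^ae^t)$ is one-dimensional, in degree $1$. Its map to
$H^1(\BG_m,t^ae^t)$ is an isomorphism if $a\notin\BZ$, and is zero otherwise.
\end{enumerate}

\subsection{Local structure}\label{SS:loc}
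Over the open stratum, order the roots and put $\xi_{i,r}=\fy_{i,r}K_i(w_{i,r})$. Then
$F=\Phi\prod\xi_{i,r}^{d_i}$, so $M^\ka$ is generated by
$\Phi^\ka\prod\xi_{i,r}^{\ka d_i}e^{\xi_{i,r}}$. Permutations of the roots act by the
sign on a tensor product of lines of degree $1$. So by (V3), $\pi_!M^\ka\simeq\CI^\ka$ on the
open stratum. The map $\pi_!M^\ka\to\pi_*M^\ka$ is an isomorphism there exactly when
$\ka d_i\notin\BZ$ for all $i\in\supp\alpha$.

For $\beta=\sum b_i\alpha_i$ and dominant $\lambda$ put
$\chi^\lambda_\pm=\sum_i\chi_{i,\pm}(z^{\langle\lambda,\ca_i\rangle})$. Let
$\CL_\lambda=F^\ka\exp\chi^\lambda_-$ on $\oZ^\beta$, and let
$\CA^\beta_\lambda=\pi_{\beta!}\CL_\lambda$.

A point of $\BA^\alpha\times\oA^\Lambda$ splits into \emph{clusters}. Each $z_n$ is a
marked cluster of type $(\beta,\lambda_n)$, where $\beta\ge0$ is the multiplicity of the
colored divisor at $z_n$. Each other point of the divisor is an unmarked cluster of type
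$(\beta,0)$ with $\beta>0$. The types define a stratification. The dimension of a stratum
is its number of clusters. On the open stratum $\beta=0$ for all marked clusters, and
$\beta$ is simple for all unmarked ones.

\'Etale locally near a given point, and up to tensoring with a rank one connection,
\begin{equation}\label{E:loc}
\pi_!M^\ka\simeq\CO_{\BA^N}\boxtimes
\Big(\mathop{\boxtimes}_{\text{clusters}}\CA^\beta_\lambda\Big),
\end{equation}
the point corresponding to the origin of each $\BA^\beta$. Indeed, under factorization
$\chi_{i,-}(K_i)$ is additive, and $F$ is multiplicative up to an invertible function on
the base. Near a marked cluster $K_i=(z-z_n)^{\langle\lambda_n,\ca_i\rangle}p$, and near
an unmarked one $K_i=p$, with $p$ invertible near the cluster. Move II, applied in
families, removes $p$ and multiplies $F$ by the invertible function $\sR(Q_i,p)^{d_i}$.
Finally we translate each cluster to $0$.

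\begin{Prop}\label{P:stalk}
Assume \eqref{E:c1}, and let $0<\beta\le\alpha$. The stalk of $\CA^\beta_\lambda$ at the
origin lies in degrees $\le-1$. If $\lambda=0$ and $\beta$ is not simple, it lies in
degrees $\le-2$.
\end{Prop}

\begin{proof}
The stalk is $H_c^{\bullet+2|\beta|}(\fF^\beta,\CL_\lambda)$. For $i\in\supp\beta$ let
$\chi_i$ be the $i$-th summand of $\chi_-^\lambda$. The automorphism $\tau_i(t)$
multiplies $\chi_i$ by $t$, keeps the other summands, and multiplies $F$ by $t^{d_ib_i}$.
Stratify $\fF^\beta$ according to which $\chi_i$ vanish. By (V2), only the stratum where
none vanishes contributes. It equals $\BG_m^s\times Y$, where $s=\#\supp\beta$ and $Y$ is
given by $\chi_i=1$ for all $i\in\supp\beta$. We have $\dim Y\le|\beta|-s$ by
Proposition~\ref{P:flat}. By (V3) the stalk lies in degrees $\le-s$.

It remains to treat $\beta=k\alpha_i$ with $k\ge2$ and $\lambda=0$. By
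Section~\ref{SS:coord}, $F=R_i(0)^{kd_i}$ on $\fF^\beta$, and $\chi_i$ is the
unconstrained coefficient of $z^{k-1}$ in $R_i$. So the stalk vanishes by (V1).
\end{proof}

\subsection{Costalks}\label{SS:co}
Put $\mathsf C_\lambda(\beta)=H_c^{\bullet+2|\beta|}(\oZ^\beta,\CL_\lambda)$. Combining
the dilation of $z$ with the $\tau_i$, we get an action of $\BG_m$ on $\oZ^\beta$ with
$$w_{i,r}\mapsto tw_{i,r},\qquad
\fy_{i,r}\mapsto t^{-\langle\lambda,\ca_i\rangle}\fy_{i,r}.$$
It preserves $\chi_-^\lambda$. It multiplies $F$ by $t$ to the power
$$\sum_id_ib_i\big(b_i-1-\langle\lambda,\ca_i\rangle\big)
+\sum_{i<j}b_ib_j\,\alpha_i\cdot\alpha_j=-m(\beta,\lambda).$$
It follows that \emph{the costalk of $\CA^\beta_\lambda$ at the origin is
$\mathsf C_\lambda(\beta)$}. Indeed, if $\ka m(\beta,\lambda)\notin\BZ$, both vanish by
(V2). Otherwise $\CA_\lambda^\beta$ is equivariant for an action contracting $\BA^\beta$
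to the origin. For such a complex the costalk at the origin is the compactly supported
cohomology \cite[\S3.2]{dg}.

By means of $\iota$ we may compute $\mathsf C_\lambda(\beta)$ with the connection
$F^{-\ka}\exp\chi_+^\lambda$, since $\iota^*F=\pm F^{-1}$. Suppose that
$\mu=\langle\lambda-\beta,\ca_i\rangle<0$ for some $i$. Put
$K=z^{\langle\lambda,\ca_i\rangle}$; then $KP_i$ is monic of degree $\mu+2b_i$. We
stratify $\oZ^\beta$ by the degree of $R_i$.

On the stratum $R_i=0$, the group $\BG_a$ acts by $\phi\mapsto[x_i(tz^{-1-\mu})\phi]$.
It preserves the invertible function $F$. By Lemma~\ref{L:tr} it changes $\chi_+^\lambda$
by $-t\res(z^{-1-\mu}KP_i/Q_i^2)=-t$. So this stratum is $\BA^1\times\{\chi^\lambda_+=0\}$,
and it contributes nothing by (V1).

The other strata are $\oZ^\beta_{i,k}=\BG_m\times\BA^k\times\oZ^{\beta-k\alpha_i}$,
$1\le k\le b_i$. By \eqref{E:F} and Lemma~\ref{L:tr}, the connection there is generated by
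$$\tilde F^{-\ka}\exp(\tilde\chi^\lambda_+)\cdot c^{-\ka kd_i}\exp(\varrho/c),\qquad
\varrho=\res\frac{KP_i}{Q_i\tilde Q_i}.$$
Put $e=\mu+k+1\le k$. At infinity $KP_i/(Q_i\tilde Q_i)=z^{e-1}(1+O(z^{-1}))$, and
$Q_i/\tilde Q_i=L+O(z^{-1})$. There are three cases.
\begin{enumerate}
\item[(i)] If $e>0$, then $\varrho+l_e$ does not depend on $l_e$. The contribution
vanishes by (V1).
\item[(ii)] If $e=0$, then $\varrho=1$. By (V3) the contribution is
$\mathsf C_\lambda(\beta-k\alpha_i)[-1]$.
\item[(iii)] If $e<0$, then $\varrho=0$. The contribution is
$\mathsf C_\lambda(\beta-k\alpha_i)\otimes H^\bullet_c(\BG_m,c^{-\ka kd_i})$. It vanishes
unless $\ka kd_i\in\BZ$.
\end{enumerate}

\begin{Prop}\label{P:costalk}
Assume \eqref{E:c1}, and \eqref{E:c2} for a given $\lambda$. Let $0\le\beta\le\alpha$.
If $\lambda+\rho-\beta=\sw(\lambda+\rho)$ for some $\sw\in W$, then
$\mathsf C_\lambda(\beta)$ is one-dimensional, in degree $\ell(\sw)$. Otherwise it is zero.
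\end{Prop}

\begin{proof}
We use induction on $\beta$, the case $\beta=0$ being trivial. Let $\beta>0$. If
$\lambda-\beta$ is dominant, then $\lambda+\rho-\beta\notin W(\lambda+\rho)$, and
$\mathsf C_\lambda(\beta)=0$ by \eqref{E:c2} and (V2).

Otherwise choose $i$ with $\mu<0$, and put $k=-1-\mu\ge0$, so that
$$s_i(\lambda+\rho-\beta)=\lambda+\rho-(\beta-k\alpha_i).$$
If $k=0$ or $k>b_i$, then $\lambda+\rho-\beta\notin W(\lambda+\rho)$, and no stratum
contributes. Otherwise $\mathsf C_\lambda(\beta)=\mathsf C_\lambda(\beta-k\alpha_i)[-1]$.
It remains to recall that $\langle\sw(\lambda+\rho),\ca_i\rangle<0$ implies
$\ell(s_i\sw)=\ell(\sw)-1$.
\end{proof}

\subsection{The explicit conditions}\label{SS:expl}
Assume \eqref{E:c1} and \eqref{E:c2}. In Proposition~\ref{P:costalk}, $\ell(\sw)=0$ only
for $\beta=0$; and if $\lambda=0$, then $\ell(\sw)=1$ only for simple $\beta$. Combine
this with \eqref{E:loc} and Proposition~\ref{P:stalk}. On a non-open stratum of dimension
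$s$, the stalks of $\pi_!M^\ka$ lie in degrees $<-s$, and its costalks at points lie in
degrees $>s$. Hence $\pi_!M^\ka\simeq\CI^\ka$.

The dual of $M^\ka$ becomes $M^{-\ka}$ under $\prod_i\tau_i(-1)$, and the conditions are
symmetric under $\ka\mapsto-\ka$. So $\pi_*M^\ka\simeq\CI^\ka$ too. The canonical map
between these minimal extensions is an isomorphism on the open stratum, hence
everywhere. Thus (a) holds.

If $\beta>0$ and $\lambda-\beta$ is dominant, then
$$m(\beta,\lambda)=\tfrac12\sum_id_ib_i\langle\lambda+(\lambda-\beta)+2\rho,\ca_i\rangle$$
is a positive integer. So (a) holds for irrational $\ka$. In finite type $-\beta$ is
never dominant for $\beta>0$, so \eqref{E:c2} is vacuous for $N=0$.

Conversely, (a) implies \eqref{E:c1}. Suppose that $\ka kd_i\in\BZ$ with
$1\le k\le a_i$, and take $k$ minimal for this $i$. If $k=1$, then (a) fails on the open
stratum. If $k>1$, apply Section~\ref{SS:co} to $\beta=k\alpha_i$ and $\lambda=0$. All the
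strata with $R_i\neq0$ fall under (iii), and only the last one contributes. So
$\mathsf C_0(k\alpha_i)=H_c^\bullet(\BG_m)$ is nonzero in degree $1$. By (ii), so is each
$\mathsf C_0(\alpha_j)$. Consider the stratum where $k$ roots of $Q_i$ collide and
there are no other collisions, and let $s$ be its dimension. By \eqref{E:loc}, all the
costalks of $\pi_!M^\ka$ on it are nonzero in degree $s$. So $\pi_!M^\ka$ is not a
minimal extension.

\subsection{A substitute for affineness}
Artin's theorem says that $f_!$ preserves $D^{\ge0}$ for an affine morphism $f$ of
varieties. It does not apply to $\pi$, by Remark~\ref{R:aff}. We now recover its
conclusion under \eqref{E:c1}.

Consider pairs $(Y,\CL)$, where $Y$ is an affine scheme, possibly of infinite type, and
$\CL$ is a connection on an open subscheme $Y^\circ\subset Y$ which is a smooth variety.
Call the pair \emph{good} if $f_!\CL:=(f|_{Y^\circ})_!\CL$ lies in $D^{\ge0}$ for every
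morphism $f$ from $Y$ to a smooth affine variety. It is enough to test this on morphisms
to affine spaces. Artin's theorem gives three properties.
\begin{enumerate}
\item[(G1)] Goodness passes to a principal open set $Y_h$. Indeed, a map $(f_l/h^k)_l$ is
the restriction of $((f_l)_l,h)$ over $\{h\ne0\}$, followed by an affine morphism.
\item[(G2)] If $\sum g_lh_l=1$ and all the $Y_{h_l}$ are good, then $Y$ is good. Indeed,
$f:Y\to\BA^m$ factors through
$f'=(f,g,h):Y\to\BA^m\times\{\sum g_lh_l=1\}$, and the condition
$f'_!\CL\in D^{\ge0}$ can be checked on the open sets $\{h_l\ne0\}$.
\item[(G3)] Goodness is unchanged by tensoring $\CL$ with $u^ae^g$, where $u$ is
invertible and $g$ is regular on $Y$. Add $u,g$ to the components of $f$ and use the
projection formula.
\end{enumerate}
By (G1) and (G2), goodness is local in the Zariski topology of $Y$.

\begin{Prop}\label{P:artin}
Assume \eqref{E:c1}. For every $\beta\le\alpha$ and every smooth affine variety $B$, the
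pair $(B\times Z^\beta,F^\ka)$, with $Y^\circ=B\times\oZ^\beta$, is good. In particular
$\pi_!M^\ka\in D^{\ge0}$.
\end{Prop}

\begin{proof}
For $\beta=0$ this is Artin's theorem. Otherwise pick $i\in\supp\beta$, and let $\BG_m$
act on $Y=B\times Z^\beta$ through $\tau_i$. Let $f:Y\to\BA^m$. Splitting the components
of $f$ into homogeneous parts, we factor $f$ through an equivariant map $f'$ to a graded
vector space $E$, followed by a linear map. It suffices to prove
$f'_!F^\ka\in D^{\ge0}$. By (V2) and $\ka d_ib_i\notin\BZ$, the $!$-restriction of
$f'_!F^\ka$ to the fixed subspace of $E$ vanishes. So it suffices to show that $Y_h$ is
good for each function $h$ of nonzero weight.

At every point of $Y_h$ we have $\phi_j\ne Q_jv_j$ for some $j$. By Lemmas~\ref{L:move}
and \ref{L:euc}, a neighborhood of this point is isomorphic to an open subset of
$B\times\BG_m\times\BA^1\times Z^{\beta-\alpha_j}$, compatibly with the open parts. By
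Proposition~\ref{P:inv} the two functions $F$ differ by a function invertible on the
whole neighborhood. We conclude by induction and (G1)--(G3).

The last assertion follows from (G3), since $\pi$ and $\chi_{i,-}(K_i)=\res(K_iR_i/Q_i)$ are
regular on $Z^\alpha\times\oA^\Lambda$.
\end{proof}

\subsection{The exact condition}
Both (a) and (b) imply \eqref{E:c1}, so we assume it. By Propositions~\ref{P:stalk} and
\ref{P:artin} and by \eqref{E:loc}, $\pi_!M^\ka$ is a single $D$-module, and it has no
nonzero quotient supported off the open stratum. Hence there is a surjection
$$\pi_!M^\ka\twoheadrightarrow\CI^\ka.$$
A nonzero holonomic module has a nonzero stalk Euler characteristic at a general point of
its support. So the surjection is an isomorphism if and only if both sides have the same
stalk Euler characteristics.

On the left these do not depend on $\ka$. Indeed, let $Y$ be a fiber of $\pi$ and let
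$\chi=\sum_i\chi_{i,-}(K_i)$. The complex $\chi_!F^\ka$ on $\BA^1$ has regular
singularities, and its stalk Euler characteristics are those of the fibers of $\chi$.
So the Euler characteristic of $H_c^\bullet(Y,F^\ka e^\chi)$ is that of $Y$ minus that of
a general fiber of $\chi$.

Choose $\ka_0$ with $e^{\pi\sqrt{-1}\ka_0}$ transcendental. It is irrational, so (a)
holds for $\ka_0$ by Section~\ref{SS:expl}. Therefore $\pi_!M^\ka\simeq\CI^\ka$ if and
only if $\CI^\ka$ and $\CI^{\ka_0}$ have the same stalk Euler characteristics. This
condition is symmetric under $\ka\mapsto-\ka$, since $\CI^{\pm\ka}$ are dual regular
holonomic modules. By the duality argument of Section~\ref{SS:expl}, it is equivalent
to (a).

Let $\epsilon_\ka(\beta)$ and $\epsilon_\ka(\beta,\lambda)$ be the stalk Euler
characteristics at the origin of the modules $\CI^\ka$ attached to $(\beta,\emptyset)$
and $(\beta,(\lambda))$. At any point, the stalk Euler characteristic of $\CI^\ka$ is the
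product of such numbers over the clusters. Also
$\epsilon_\ka(\alpha_i)=\epsilon_\ka(0,\lambda)=-1$. So (a) is equivalent to
\begin{equation}\label{E:eps}
\epsilon_\ka(\beta)=\epsilon_{\ka_0}(\beta),\qquad
\epsilon_\ka(\beta,\lambda_n)=\epsilon_{\ka_0}(\beta,\lambda_n)\qquad
(\beta\le\alpha,\ 1\le n\le N).
\end{equation}

We now use a theorem of Kapranov and Schechtman \cite[Corollary~3.3.5]{ks}. Let $V$ be a
finite-dimensional braided vector space with Nichols algebra $\fB$. Take the minimal
extension to $\operatorname{Sym}^k\BC$ of the local system given by the braid group
representation $V^{\otimes k}\otimes\mathrm{sign}$. Then the cohomology in degree $-j$ of
its stalk at the origin is the degree $k$ part of
$\operatorname{Tor}^{\fB}_j(\BC,\BC)$. For a diagonal braiding this is compatible with
the multigrading.

For the braiding of Section~\ref{SS:gw}, the multihomogeneous components of degree
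$\le1$ in $\theta_0$ of these local systems are the direct images of those defining
$\CI^\ka$. So by the bar complex, $\epsilon_\ka(\beta)$ and $\epsilon_\ka(\beta,\lambda)$ are
the coefficients of $x^\beta$ and $x^\beta x_0$ in the inverse of the Hilbert series
$$\sum_\beta\big(r_\ka(\beta)+r_\ka(\beta,\lambda)x_0+\dots\big)x^\beta$$
of $\fB_\ka(\lambda)$. Inversion is compatible with truncation to $\beta\le\alpha$ and to
degree $\le1$ in $x_0$. Hence \eqref{E:eps} holds exactly when the ranks in (b) agree
with those at $\ka_0$, that is, are maximal. Theorem~\ref{T:gw} is proved. \qed

\end{document}
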